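\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Md}{\text{-}\mathbf{Mod}}
\newcommand{\rep}{\mathbf{Rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fou}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\St}{St}
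\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thi}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hyp}[theo]{Hypothesis}

\title[Generic representations in cross characteristic]{Generic representations in cross characteristic: stratification, simple functors and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be an additive category whose groups of morphisms are finite, of order invertible in a field $k$. We extend the structure theorem of Djament and Gaujal to a stratification of the whole category of functors from $\A$ to $k$-vector spaces. We classify all simple functors, and compute their dimensions and all extension groups between them. When the groups of morphisms may be infinite, still in cross characteristic, we give a necessary and sufficient condition for the structure theorem to hold.
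\end{abstract}

\maketitle

\section*{Introduction}

\paragraph*{Notation}
We fix a field $k$ and an essentially small additive category $\A$. We write $\F=\F(\A;k)$ for the category of functors from $\A$ to $k$-vector spaces, and $\rep(\A)$ for the category of additive functors from $\A$ to abelian groups. An object $A$ of $\rep(\A)$ has a length $\ell(A)\le\infty$, a group of automorphisms $G_A$ and a linearization $k[A]\in\F$. The finitely generated projective left modules over a ring $\mathcal O$ form a category $\mathbf P(\mathcal O)$. Following \cite{DTV}, $\A$ is \emph{$k$-trivial} if each group $\A(x,y)$ is finite, of order invertible in $k$.

\paragraph*{Prelude: the theorems of Kuhn and of Djament--Gaujal}
Kuhn \cite{Ku} proved that $\F(\mathbf P(\mathbb F_q);k)$ is the product of the categories $k[\GL_n(\mathbb F_q)]\Md$ when $q$ is invertible in $k$. For a $k$-trivial source, Djament and Gaujal define subcategories $\F_d$ of $\F$ by means of parabolic difference functors. They show \cite[Cor.~8.12]{DG} that $\F_d$ is the smallest bilocalizing subcategory containing the $k[A]$ with $\ell(A)\le d$. Their main result is the following.

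\begin{thi}[{\cite[Th.~9.9]{DG}}]\label{iDG}
If $\A$ is $k$-trivial, then $\F_d/\F_{d-1}\simeq\prod k[G_A]\Md$, where $A$ runs over the isomorphism classes of additive functors of length $d$.
\end{thi}

This leaves three problems open.
\begin{enumerate}
\item There may be simple functors lying in no $\F_d$. Their classification is described as apparently out of reach in \cite[Rem.~10.4]{DG}.
\item The theorem does not say how the strata are glued. Even for $\A=\mathbf P(\mathbb Z/4)$, it gives neither the dimensions of the simple functors, nor the extensions between them, nor the exact global dimension of $\F_d$ (see \cite[Rem.~10.3 and 11.7]{DG}).
\item The groups $\A(x,y)$ must be finite.
\end{enumerate}
This article treats all three.

\paragraph*{Precedents and inspirations}
The functors $\Q^{A,M}\twoheadrightarrow\Q(A,M)\hookrightarrow\Q_{A,M}$ used below come from \cite{DG}, as does the idea of applying Kov\'acs's idempotents \cite{Kov} to them. Fourier duality for $k[A]$ appears in \cite{DTV}.

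Crisp, Meir and Onn \cite{CMO} use the subquotient order on additive functors to stratify the complex irreducible representations of the automorphism group of a finite module. Meir \cite{Meir} determines which pairs $(A,M)$ occur in that stratification. These results concern groups rather than functor categories, and they are the closest analogues I know of the classification and the dimension formula below.

Measuring a representation by the characters of a unipotent subgroup is Howe's idea of rank (see \cite{GH}). The idempotents of Section~\ref{sidem} imitate the analysis of the mirabolic group \cite{Zel}. The use of a chain of idempotent ideals, and the parity argument of Section~\ref{shom}, follow Cline, Parshall and Scott \cite{CPS1,CPS2}.

\paragraph*{Main results}
In Theorems~\ref{istr}, \ref{iext} and~\ref{igl}, $\A$ is $k$-trivial. Call an additive functor \emph{bifinite} if it is finitely generated and finitely cogenerated. Its length may be infinite. Let $\Lambda$ be the set of isomorphism classes of bifinite functors, ordered by the subquotient relation. For a lower set $I\subset\Lambda$, let $\F_I$ be the smallest bilocalizing subcategory of $\F$ containing $k[A]$ for all $A\in I$.

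\begin{thi}\label{istr}
We have $\F_\Lambda=\F$. If $J\subset I$ are lower sets and $I\setminus J$ is an antichain, then
\[\F_I/\F_J\simeq\prod_{A\in I\setminus J}k[G_A]\Md .\]
The functors $\Q(A,M)$, with $A\in\Lambda$ and $M$ a simple $k[G_A]$-module up to isomorphism, form a complete irredundant list of the simple objects of $\F$.
\end{thi}

Theorem~\ref{iDG} is the case $I=\{\ell\le d\}$, $J=\{\ell<d\}$.

To describe the gluing, we construct explicit orthogonal idempotents $e_R\in k[G_A]$, indexed by the subfunctors $R$ of $A$ that contain its radical. For a semisimple subfunctor $K\subset A$ and a $k[G_A]$-module $M$, put
\[M\{K\}=\St(K)\otimes\bigoplus_{R\supset K}e_RM,\]
where $\St(K)$ is the Steinberg module of $\Aut(K)$. We write $\sharp$ for Pontryagin duality and $\vee$ for linear duality, and we identify $G_B$ with $G_{B^\sharp}$ by $g\mapsto(g^{-1})^\sharp$.

\begin{thi}\label{iext}
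Let $A,B\in\Lambda$, and let $M$ and $N$ be finite-dimensional representations of $G_A$ and $G_B$.
\begin{enumerate}
\item Suppose that $M$ is simple. Choose $R$ with $e_RM\ne0$. Write $\soc R\oplus A/R\simeq\bigoplus_SS^{m_S}$, with $S$ simple, and $q_S=|\End S|$. For every object $x$,
\[\dim\Q(A,M)(x)=\frac{\dim M}{|G_A|}\,|A(x)|\,\prod_S\prod_{i=0}^{m_S-1}\Bigl(1-\frac{q_S^{\,i}}{|S(x)|}\Bigr).\]
\item For every $n\ge0$,
\[\Ext^n_\F(\Q(B,N),\Q(A,M))\simeq\bigoplus_fH^{n-|f|}\bigl(G_f;M\{\Ker f\}\otimes N^\vee\{\Ker f^\sharp\}\bigr).\]
Here $f$ runs over the $G_A\times G_B$-orbits of morphisms $A\to B$ with semisimple kernel and cokernel, $G_f$ is the stabilizer of $f$, and $|f|=\ell(\Ker f)+\ell(\Coker f)$.
\end{enumerate}
\end{thi}

In characteristic zero, \cite[Prop.~11.6]{DG} bounds the global dimension of $\F_d$ by $2d-2$. We obtain its exact value.

\begin{thi}\label{igl}
Let $k$ have characteristic zero and let $d\ge1$. The global dimension of $\F_d$ is:
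\begin{enumerate}
\item $2d-2$, if $\rep(\A)$ has simple objects $S,S',S''$, not necessarily distinct, with $\Ext^1(S'',S)\ne0$ and $\Ext^1(S,S')\ne0$;
\item $0$, if $\Ext^1$ vanishes between all simple objects of $\rep(\A)$;
\item $\max(d-1,2d-4)$ otherwise.
\end{enumerate}
\end{thi}

Finally, we drop the finiteness of the groups $\A(x,y)$. In Section~\ref{sinf} we define localizing subcategories $\D_d$ of $\F$, which equal $\F_d$ in the $k$-trivial case. The subfunctors of $\A(x,-)$ form a compact space for the topology of pointwise convergence.

\begin{thi}\label{iinf}
Assume only that $\A(x,y)\otimes_{\mathbb Z}k=0$ for all $x,y$. The functor
\[\Phi_d:\prod_{\ell(A)=d}k[G_A]\Md\to\D_d/\D_{d-1},\qquad(M_A)\mapsto\bigoplus_A\Q_{A,M_A},\]
is exact and fully faithful. It is an equivalence if and only if the following holds.
\begin{itemize}
\item[$(\mathrm D_d)$] In every closed set of subfunctors of colength at most $d$ of a representable functor, those of colength exactly $d$ form a discrete subspace.
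\end{itemize}
\end{thi}

The condition holds for $\mathbf P(\mathcal O)$ whenever $\mathcal O$ is right noetherian, for instance an infinite field. It fails for some Boolean rings.

\section{Additive functors and their linearizations}

\begin{hyp}
Until the end of Section~\ref{shom}, the category $\A$ is $k$-trivial.
\end{hyp}

\paragraph*{Bifinite functors}
Put $V^\sharp=\Hom(V,\mathbb Q/\mathbb Z)$. In $\rep(\A)$, the functor $P_x=\A(x,-)$ is projective and $E_y=\A(-,y)^\sharp$ is injective. We make the identifications
\[A(x)=\Hom(P_x,A),\qquad A(y)^\sharp=\Hom(A,E_y).\]
Thus a character $\chi$ of $\A(x,y)$ is a morphism $P_x\to E_y$, and has an image in $\rep(\A)$. For $\xi\in A(x)$ and $\eta\in A(y)^\sharp$, the composite $\eta\xi$ is the character $f\mapsto\eta(f_*\xi)$. Every morphism $E_{y'}\to E_y$ is induced by a morphism $y\to y'$.

The finitely generated functors are the quotients of the $P_x$, and the finitely cogenerated ones are the subfunctors of the $E_y$. So the bifinite functors are the images of characters. Their values are finite, of order invertible in $k$. In particular the subquotient relation $\le$ is a partial order on $\Lambda$, and $\Hom(A,B)$ is finite for $A,B\in\Lambda$.

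If $A$ is generated by $A(x)$, every proper subfunctor lies in a maximal one, and a maximal subfunctor is determined by its value on $x$. Hence $A/\rad A$ is semisimple of finite length. Dually, the socle of a finitely cogenerated functor is essential and of finite length.

\begin{exem}
Let $\A$ be the category of finite modules over a finite ring $\mathcal O$ of order invertible in $k$. The forgetful functor is isomorphic to $P_{\mathcal O}$ and to $E_{\mathcal O^\sharp}$, so it is bifinite. Its length is infinite if $\mathcal O$ has infinite representation type.
\end{exem}

\paragraph*{Fourier bases}
Whenever we use characters with values in $k^\times$, it is understood that scalars have been extended to an algebraic closure $\bar k$. We identify its roots of unity with a subgroup of $\mathbb Q/\mathbb Z$.

Let $V$ be a finite abelian group of order invertible in $k$. The idempotents $\fou\chi=|V|^{-1}\sum_v\chi(v)^{-1}[v]$, for $\chi\in V^\sharp$, form the basis of $k[V]$ dual to the basis of characters. So a homomorphism $h:V\to V'$ satisfies
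\begin{equation}\label{epush}
h_*\fou\chi=\sum_{\chi'\circ h=\chi}\fou{\chi'}.
\end{equation}

\paragraph*{The functors $\Q_A$ and $\Q^A$}
Let $A$ be finitely generated or finitely cogenerated. As in \cite{DG}, put
\[\Q_A=k[A]\Big/\sum_{B\subsetneq A}k[B],\qquad\Q^A=\bigcap_{0\ne K\subset A}\Ker(k[A]\to k[A/K]).\]
The space $\Q_A(x)$ has as basis the $[\xi]$ with $\xi:P_x\to A$ an epimorphism. By \eqref{epush}, $\Q^A(y)$ has as basis the $\fou\eta$ with $\eta:A\to E_y$ a monomorphism. Over $\bar k$, the natural isomorphism $k[A]^\vee\simeq k[A^\sharp]$ induces $(\Q^A)^\vee\simeq\Q_{A^\sharp}$ and $(\Q_A)^\vee\simeq\Q^{A^\sharp}$.

For a $k[G_A]$-module $M$, put $\Q_{A,M}=(M\otimes\Q_A)_{G_A}$ and $\Q^{A,M}=(M\otimes\Q^A)_{G_A}$. The group $G_A$ permutes both bases freely. So these functors of $M$ are exact and preserve sums and products, and coinvariants may be replaced by invariants. We write $\Q(A,M)$ for the image of $\Q^{A,M}\to\Q_{A,M}$, and $\Q(A)$ for the image of $\Q^A\to\Q_A$.

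\section{The subcategories $\F_I$}

We start from a different definition from that of the introduction. Proposition~\ref{pbil} shows that the two agree.

\begin{defi}
Let $I\subset\Lambda$ be a lower set. Let $\N_I(x,y)$ be the set of elements of $k[\A(x,y)]$ that act by zero on $k[A]$ for all $A\in I$. This is a two-sided ideal of the category $k[\A]$. Let $\F_I$ be the full subcategory of functors that it annihilates.
\end{defi}

The ideal $\N_I$ commutes with extension of scalars.

\begin{lemm}\label{lbasis}
The $\fou\chi$ with $\im\chi\notin I$ form a basis of $\N_I(x,y)$.
\end{lemm}

\begin{proof}
For $\xi\in A(x)$, formula \eqref{epush} gives
\begin{equation}\label{eact}
\fou\chi\cdot[\xi]=\sum_{\eta\xi=\chi}\fou\eta .
\end{equation}
Hence $\sum c_\chi\fou\chi$ annihilates $k[A]$ if and only if $c_\chi=0$ for all $\chi$ that factor through $A$. Since $P_x$ is projective and $E_y$ is injective, $\chi$ factors through $A$ if and only if $\im\chi\le A$.
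\end{proof}

Consequently $\F_\Lambda=\F$, and $I\mapsto\F_I$ preserves arbitrary intersections. Moreover $F\in\F_I$ if and only if $F^\vee\in\F_{I^\sharp}(\A^\op;k)$.

For $\chi\in\A(x,y)^\sharp$, let $\epsilon_\chi\in k[\Aut(x\oplus y)]$ be the image of the idempotent $\fou\chi$ under $f\mapsto\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$. This matrix multiplies $[\xi]\otimes\fou\eta\in k[A](x\oplus y)$ by $\eta(f_*\xi)$. Therefore
\begin{equation}\label{ewh}
\epsilon_\chi\,k[A](x\oplus y)\quad\text{has basis}\quad\{[\xi]\otimes\fou\eta:\eta\xi=\chi\}.
\end{equation}

\begin{prop}\label{pbil}
The ideal $\N_I$ is generated by the idempotents $\epsilon_\chi$ with $\im\chi\notin I$. Over any field $k$, $\F_I$ is the smallest bilocalizing subcategory containing $k[A]$ for all $A\in I$.
\end{prop}

\begin{proof}
These idempotents lie in $\N_I$ by \eqref{ewh}. Composing $\epsilon_\chi$ with the inclusion of $x$ and the projection onto $y$ gives $\fou\chi$, so they generate it. It follows that $\F_I$ is closed under extensions. It is clearly closed under subquotients, sums and products. Finally, it is generated by the functors $k[P_x]/\N_I(x,-)$, each of which embeds in a product of functors $k[A]$ with $A\in I$.
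\end{proof}

In the next two statements, $A$ is a maximal element of $I$, and $I'=I\setminus\{A\}$.

\begin{lemm}\label{llayer}
The functor $\N_{I'}(x,-)/\N_I(x,-)$ is a finite direct sum of copies of $\Q^A$.
\end{lemm}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ represent the $G_A$-orbits of epimorphisms $P_x\to A$. A character with image isomorphic to $A$ is uniquely of the form $\eta\xi_i$, and $\eta$ is then a monomorphism. By \eqref{eact}, the map $\alpha\mapsto(\alpha[\xi_i])_i$ sends the Fourier basis of the quotient bijectively onto that of $(\Q^A)^r$.
\end{proof}

\begin{prop}\label{pproj}
\begin{enumerate}
\item Over $\bar k$, if $\chi:P_x\to E_y$ has image $A$ and $z=x\oplus y$, then $\Q^A\simeq\bigl(k[P_z]/\N_I(z,-)\bigr)\epsilon_\chi$.
\item The functor $\Q^A$ is finitely generated and projective in $\F_I$. An object $F$ of $\F_I$ lies in $\F_{I'}$ if and only if $\Hom(\Q^A,F)=0$.
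\item The maps $k[G_A]\to\End(\Q^A)\to\Hom(\Q^A,\Q_A)$ are bijective.
\item The functor $\Q_A$ is injective in $\F_I$ and has no nonzero subobject in $\F_{I'}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $X\otimes\bar k$ is finitely generated, so is $X$, and then $\Hom(X,-)$ commutes with extension of scalars. We apply this to $X=\Q^A$ and, for (4), to $X=(\Q_A)^\vee$. So we may assume that $k=\bar k$.

(1) The factorizations $\chi=\eta\xi$ through $A$ form one free $G_A$-orbit, and in each of them $\xi$ is epi and $\eta$ is mono. Choose one and put $v=[\xi]\otimes\fou\eta\in\Q^A(z)$. We show that $\alpha\mapsto\alpha v$ is the required isomorphism.

Suppose that $\alpha=\alpha\epsilon_\chi$ kills $v$. It then kills the $G_A$-orbit of $v$, hence all of $k[A](z)$ by \eqref{ewh}. As $\epsilon_\chi\in\N_{I'}$, we get $\alpha\in\N_I$. This proves injectivity.

Let $\eta':A\to E_{y'}$ be a monomorphism. Since $E_y$ is injective, there is $h:y\to y'$ with $\eta'\circ A(h)=\eta$. By \eqref{epush} and \eqref{ewh}, and because $\xi$ is epi,
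\[\epsilon_{\eta'\xi}\,[1\oplus h]\,v=[\xi]\otimes\fou{\eta'}.\]
Projecting onto $y'$ gives $\fou{\eta'}$. This proves surjectivity.

(2) By (1), $\Q^A$ represents the functor $F\mapsto\epsilon_\chi F(z)$ on $\F_I$. This functor is exact and cocontinuous, and vanishes on $\F_{I'}$. If it vanishes on $F$, then $\N_{I'}$ annihilates $F$ by Lemma~\ref{llayer}.

(3) By \eqref{ewh}, $\epsilon_\chi k[A](z)$ is free over $k[G_A]$ on $v$, which lies in $\Q^A(z)$. Also $\epsilon_\chi k[B](z)=0$ for $B\subsetneq A$.

(4) Apply (2) to $A^\sharp$, and use $\Hom(F,\Q_A)\simeq\Hom((\Q_A)^\vee,F^\vee)$.
\end{proof}

\section{Structure theorem}

The two theorems of this section complete the proof of Theorem~\ref{istr}.

\begin{theo}\label{tstr}
Let $J\subset I$ be lower sets such that $I\setminus J$ is an antichain. The functor $W=(\Hom(\Q^A,-))_{A\in I\setminus J}$ induces an equivalence
\[\F_I/\F_J\simeq\prod_{A\in I\setminus J}k[G_A]\Md.\]
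The cosection functor is $(M_A)\mapsto\bigoplus\Q^{A,M_A}$, the section functor is $(M_A)\mapsto\prod\Q_{A,M_A}$, and the intermediate extension is $(M_A)\mapsto\bigoplus\Q(A,M_A)$.
\end{theo}

\begin{proof}
Each $A\in I\setminus J$ is maximal in $I$. By Proposition~\ref{pproj}, $W$ is exact and cocontinuous on $\F_I$, with kernel $\bigcap_A\F_{I\setminus\{A\}}=\F_J$. The same proposition shows that $W$ sends both $\Q^{A,M}$ and $\Q_{A,M}$ to $M$, placed in the factor $A$. The left adjoint of $W$ is $(M_A)\mapsto\bigoplus\Q^{A,M_A}$, and the unit of this adjunction is therefore invertible. This gives the equivalence (see the appendix).

By Proposition~\ref{pproj}(4), $\Q_A$ is $\F_J$-closed. Every $k[G_A]$-module is the kernel of a map between products of copies of $k[G_A]$, and closed objects are stable under kernels and products. So $\prod\Q_{A,M_A}$ is closed. Its image under $W$ is $(M_A)$, which identifies the section functor. The last assertion follows.
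\end{proof}

\begin{theo}\label{tsimple}
Every simple object of $\F$ is isomorphic to $\Q(A,M)$ for a pair $(A,M)$, unique up to isomorphism, with $A$ bifinite and $M$ simple. All these functors are simple.
\end{theo}

\begin{proof}
Apply Theorem~\ref{tstr} to $\{B<A\}\subset\{B\le A\}$. It shows that $\Q(A,M)$ is simple, that it does not lie in $\F_{\{B<A\}}$, and that $\Hom(\Q^A,\Q(A,M))\simeq M$. Since $I\mapsto\F_I$ preserves intersections, $\{B\le A\}$ is the smallest $I$ with $\Q(A,M)\in\F_I$. This gives uniqueness.

Let $L$ be simple and choose $x$ with $L(x)\ne0$. The subfunctor $\N_I(x,-)L(x)$ is zero as soon as it vanishes on $x$, and $L(x)$ generates $L$. So $L\in\F_I$ if and only if $\N_I(x,x)L(x)=0$. By Lemma~\ref{lbasis}, this depends only on the intersection of $I$ with the \emph{finite} set
\[\Lambda_x=\{\im\chi:\chi\in\A(x,x)^\sharp\}.\]
Choose $I$ with $L\in\F_I$ and with $I\cap\Lambda_x$ minimal. We may assume that $I$ is generated by $I\cap\Lambda_x$. This set is nonempty, since $\F_\varnothing=0$. Let $A$ be a maximal element of it. Then $A$ is maximal in $I$, and $L\notin\F_{I\setminus\{A\}}$. By Theorem~\ref{tstr}, $L$ is the intermediate extension of a simple $k[G_A]$-module.
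\end{proof}

\section{The idempotents $e_R$}\label{sidem}

In this section and the next, we fix $A\in\Lambda$ and put $G=G_A$. Let $\mathcal R$ be the finite lattice of subfunctors of $A$ containing $\rad A$. Let $G(R)$ be the stabilizer of $R$ in $G$.

For $R\subset B$ in $\mathcal R$, put
\[U(R,B)=\{1+u:u\in\End A,\ u(A)\subset R,\ u(B)=0\}\simeq\Hom(A/B,R).\]
This is an abelian subgroup of $G$, of order invertible in $k$. Let $n(R,B)\in k[G]$ be the average of its elements. We abbreviate $U_R=U(R,R)$ and $n_R=n(R,R)$. For $R\subset R'$, put
\[p(R,R')=n(R,R')\prod_{R\subset B\subsetneq R'}\bigl(1-n(R,B)\bigr)\in k[U_R].\]

Since $A/R$ is semisimple, $U(R,B)\,U(R,B')=U(R,B\cap B')$. So each character of $U_R$ has a smallest $B\supset R$ such that it is trivial on $U(R,B)$. The element $p(R,R')$ is the projector onto the characters for which this $B$ is $R'$. Hence, for fixed $R$, the $p(R,R')$ are orthogonal idempotents with sum $1$. We have $p(R,R)=n_R$, and
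\begin{equation}\label{epn}
p(R,R')\,n(R,B)=0\quad\text{unless }R'\subset B.
\end{equation}

\begin{defi}
For a chain $c=(\rad A=R_0\subsetneq\dots\subsetneq R_m)$ with $m\ge0$, put
\[e_c=p(R_0,R_1)\cdots p(R_{m-1},R_m)\,p(R_m,R_m).\]
For $R\in\mathcal R$, let $e_R$ be the sum of the $e_c$ over the chains ending at $R$.
\end{defi}

\begin{prop}\label{pidem}
\begin{enumerate}
\item The $e_c$, and hence the $e_R$, are orthogonal idempotents with sum $1$. They are fixed by the anti-involution $g\mapsto g^{-1}$.
\item We have $ge_Rg^{-1}=e_{gR}$. The element $e_R$ lies in the centre of $k[G(R)]$, and $e_Rn_R=e_R$.
\item Let $B$ be a maximal subfunctor of $A$ not containing $R$. In any $k[G(R)]$-module, $e_R$ kills the vectors fixed by $\{g\in G(R):g|_B=\mathrm{id}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i<j$, the group $U_{R_j}$ is the identity on $R_{i+1}$, so it centralizes $p(R_i,R_{i+1})$. Thus the factors of $e_c$ commute. Each is an idempotent fixed by the anti-involution, so the same holds for $e_c$. For two distinct chains, consider the first position at which the factors differ. These two factors are orthogonal, and hence so are the two products. Repeated use of $1=n_R+\sum_{R'\supsetneq R}p(R,R')$ gives $\sum e_c=1$. This proves (1).

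Assertion (2) follows from the definition, since $U_{R'}\subset G(R)$ for $R'\subset R$.

For (3), let $c$ end at $R$. There is an $i$ with $R_i\subset B$ and $R_{i+1}\not\subset B$. The subgroup $U(R_i,B)$ of $G(R)$ is the identity on $B$, and $e_c\,n(R_i,B)=0$ by \eqref{epn}.
\end{proof}

If $M$ is a simple $k[G]$-module, the $R$ with $e_RM\ne0$ form a single $G$-orbit. If $A$ is semisimple, then $e_0=1$.

\section{The functors $\Q(A,M)$}

\subsection{A coresolution}
Let $R\in\mathcal R$. For a subfunctor $K\subset R$, let $X(R,K)$ be the quotient of $k[A/K]$ by the $k[B/K]$ with $R\subset B\subsetneq A$. Its value on $x$ has as basis the elements of $(A/K)(x)$ whose image generates $A/R$. There are projections $X(R,K)\to X(R,K')$ for $K\subset K'\subset R$, and $X(R,K)\to\Q_{A/K}$. Put
\[Z_R=\bigcap_{0\ne K\subset R}\Ker\bigl(X(R,0)\to X(R,K)\bigr),\qquad X_R^j=\bigoplus_{\substack{K\subset\soc R\\ \ell(K)=j}}\St(K)\otimes X(R,K).\]
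The projections and the maps of the Steinberg complex \eqref{eSt} make $X_R^\bullet$ a $G(R)$-equivariant complex.

\begin{lemm}\label{lexact}
The sequence $0\to Z_R\to X_R^0\to X_R^1\to\cdots$ is exact.
\end{lemm}

\begin{proof}
The group $R(x)$ acts on $X(R,0)(x)$ by translation, and $X(R,K)(x)$ is the space of $K(x)$-coinvariants. The eigenspace of a character $\eta:R\to E_x$ survives in it exactly when $K\subset\Ker\eta$. So the $\eta$-component of $X_R^\bullet(x)$ is this eigenspace tensored with the Steinberg complex of $\soc(\Ker\eta)$. It is exact if $\eta$ is not mono, and concentrated in degree $0$ otherwise.
\end{proof}

\begin{lemm}\label{ltrunc}
The projections $X(R,K)\to\Q_{A/K}$ induce an isomorphism from $e_RX_R^j$ onto
\[\nabla_R^j:=e_R\Bigl(\bigoplus_{K\subset\soc R,\ \ell(K)=j}\St(K)\otimes\Q_{A/K}\Bigr).\]
\end{lemm}

\begin{proof}
Before $e_R$ is applied, the map is onto. Its kernel is spanned by the $s\otimes[\xi]$ with $\xi\in(B/K)(x)$, where $B$ is a maximal subfunctor containing $K$ but not $R$. An automorphism that is the identity on $B$ fixes such a vector. Apply Proposition~\ref{pidem}(3).
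\end{proof}

\begin{lemm}\label{lkov}
The image of $\Q^A$ in $X(R,0)$ lies between $n_RZ_R$ and $Z_R$.
\end{lemm}

\begin{proof}
It lies in $Z_R$ by definition. Write $\soc A=\soc R\oplus V$. As $V$ embeds in the semisimple functor $A/R$, we have $A=A'\oplus V$ with $R\subset A'$. Let $\rho:A\to V$ be the projection, and let $f\in\End V$ act on $A$ as $1\oplus f$.

The ring $\End V$ is a product of matrix rings over finite fields whose orders are invertible in $k$. By Kov\'acs's theorem \cite{Kov} (see \cite[Th.~2.1]{Ku}), the monoid algebra $k[\End V]$ contains an element $\kappa$ with two properties: $[1]-\kappa$ is a combination of non-invertible endomorphisms, and $[f]\kappa=0$ for every non-invertible $f$.

Take an element of $n_RZ_R(x)$. Let $w\in k[A(x)]$ be its lift supported on the elements that generate $A/R$. Then $w$ is fixed by $U_R$, and it vanishes in $k[A/K]$ for $0\ne K\subset R$. For non-invertible $f$, the image of $1\oplus f$ is a proper subfunctor containing $R$. So $\kappa w$ and $w$ agree in $X(R,0)$. It remains to show that $\kappa w$ vanishes in $k[A/S]$ for each simple $S\subset A$.

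If $S\subset R$, this holds because each $1\oplus f$ preserves $S$. If $S\subset V$, it follows from $[f]\kappa=0$, for an $f$ with kernel $S$. Any other $S$ has the form $gS_0$, with $S_0\subset V$ and $g=1+h\rho$ for some $h:V\to\soc R$. Now
\[g\,(1\oplus f)=(1\oplus f)(1+hf\rho)\qquad\text{and}\qquad1+hf\rho\in U_R.\]
Hence $g$ fixes $\kappa w$, and the vanishing for $S$ follows from the vanishing for $S_0$.
\end{proof}

\begin{theo}\label{tres}
We have $e_R\Q(A)\simeq e_RZ_R$. There is a finite $G$-equivariant exact sequence
\[0\to\Q(A)\to\nabla^0\to\nabla^1\to\cdots,\qquad\nabla^j=\bigoplus_{R\in\mathcal R}\nabla_R^j,\qquad\nabla^0=\Q_A.\]
\end{theo}

\begin{proof}
Since $e_Rn_R=e_R$, Lemma~\ref{lkov} shows that the image of $e_R\Q^A$ in $e_RX_R^0$ is $e_RZ_R$. Lemma~\ref{ltrunc}, for $j=0$, identifies this image with $e_R\Q(A)$. Now apply $e_R$ to the sequence of Lemma~\ref{lexact}, use Lemma~\ref{ltrunc}, and sum over $R$.
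\end{proof}

\subsection{Dimensions}

\begin{theo}\label{tdim}
The values of $\Q(A)$ are projective $k[G]$-modules. For every $k[G]$-module $M$,
\begin{equation}\label{eQAM}
\Q(A,M)\simeq(M\otimes\Q(A))^G\simeq(M\otimes\Q(A))_G\simeq\bigoplus_{R\in\mathcal R/G}(e_RM\otimes n_RZ_R)_{G(R)}.
\end{equation}
If $M$ is simple, the formula of Theorem~\ref{iext}(1) holds.
\end{theo}

\begin{proof}
The space $Z_R(x)$ is a direct sum of lines indexed by the pairs
\[(\xi:P_x\twoheadrightarrow A/R,\quad\eta:R\hookrightarrow E_x).\]
The line $(\xi,\eta)$ is the $\eta$-eigenspace in the span of the lifts of $\xi$ to $A(x)$. The group $G(R)$ permutes these lines, and each has stabilizer $U_R$. An element $1+u$ of $U_R$ acts on the line by the scalar $\eta(u\xi)$. Therefore $n_RZ_R(x)$ is free over $k[G(R)/U_R]$. Its dimension is the number of pairs for which $\eta$ is trivial on all the $u\xi$, with $u:A/R\to R$.

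It follows that the summand $e_RZ_R(x)$ is projective over $k[G(R)]$. By Theorem~\ref{tres}, $\Q(A)(x)$ is a sum of modules induced from these. So it is projective, hence also injective, over $k[G]$. Both maps $\Q^A(x)\twoheadrightarrow\Q(A)(x)\hookrightarrow\Q_A(x)$ therefore split. This gives the first two isomorphisms of \eqref{eQAM}. The third follows from Proposition~\ref{pidem}(1) and (2).

We now count the pairs. Write $A/R=\bigoplus S^{t_S}$ and $\soc R=\bigoplus S^{r_S}$, so that $m_S=t_S+r_S$. An epimorphism $\xi$ consists, for each $S$, of $t_S$ vectors of $S(x)$ that are independent over $\End S$. Every $u$ takes values in $\soc R$, so the conditions on $\eta$ concern only its restriction to $\soc R$. This restriction must consist, for each $S$, of $r_S$ independent vectors of $S(x)^\sharp$ orthogonal to the span of the previous ones. It has $|(R/\soc R)(x)|$ extensions to $R$. Since $|U_R|=\prod q_S^{t_Sr_S}$, we find
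\begin{align*}
\dim n_RZ_R(x)&=|(R/\soc R)(x)|\prod_S\ \prod_{i<t_S}\bigl(|S(x)|-q_S^i\bigr)\prod_{i<r_S}\bigl(q_S^{-t_S}|S(x)|-q_S^i\bigr)\\
&=\frac{|A(x)|}{|U_R|}\prod_S\prod_{i<m_S}\Bigl(1-\frac{q_S^i}{|S(x)|}\Bigr).
\end{align*}
For simple $M$, only one orbit contributes to \eqref{eQAM}, and $\dim M=[G:G(R)]\dim e_RM$. By freeness, $\dim\Q(A,M)(x)$ is the number above multiplied by $\dim e_RM/[G(R):U_R]$. This is the stated formula.
\end{proof}

\begin{rema}
Suppose that idempotents split in $\A$, and let $M$ be simple. Choose $a$ such that $P_a/\rad P_a\simeq\soc R\oplus A/R$. The formula shows that $\Q(A,M)(x)\ne0$ exactly when $a$ is a summand of $x$. So, in the classical parametrization of simple functors, $\Q(A,M)$ corresponds to the object $a$ and the representation $(e_RM\otimes n_RZ_R(a))_{G(R)}$ of $\Aut(a)$. This gives the comparison asked about in \cite[Rem.~10.3]{DG}.
\end{rema}

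\begin{rema}\label{rcorr}
Proposition~6.1 of \cite{DG} asserts that $\Q(A)=Z_{\rad A}$. This is false in general. Take $\A=\mathbf P(\mathbb Z/4)$, $A(x)=x\oplus x/2x$ and $B(x)=x$, and consider
\[k[A]\to k[B],\qquad[a,b]\mapsto[a]+[-a]-[a+2b]-[-a+2b].\]
Inspection of the three maximal subfunctors of $A$ shows that this induces a map $\Q_A\to\Q_B$. The map kills $\Q(A)$, because no morphism $A\to B$ is mono. But if $a,b$ come from a basis of $(\mathbb Z/4)^2$, it does not kill the element $[a,b]-[a+2b,b]$ of $Z_{\rad A}$.

The results of \cite{DG} used in this article depend on that proposition at most through its Corollaries~6.4 and~6.5. Both are contained in Theorem~\ref{tdim}.
\end{rema}

\section{Homological properties}\label{shom}

If $F'$ has finite-dimensional values, $\Ext^*_\F(F,F')$ is the dual of $\Tor_*^{k[\A]}(F'^\vee,F)$, and Tor commutes with extension of scalars. So we may assume that $k$ is algebraically closed in all the computations of Ext groups below.

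\subsection{Extension groups}
For an object $b$, let $\A_b$ be the full subcategory of summands of powers of $b$. Additive functors on $\A_b$ are modules over the finite ring $\End b$.

\begin{prop}\label{porth}
Let $C$ be finitely cogenerated and $D$ finitely generated in $\rep(\A)$. Then $\Ext^n(\Q^C,\Q_D)=0$ for $n>0$, and the map $k[\Iso(C,D)]\to\Hom(\Q^C,\Q_D)$ is bijective.
\end{prop}

\begin{proof}
Assume first that $\A=\A_b$. Choose $\chi:P_x\to E_y$ with image $C$, put $z=x\oplus y$, and let $P$ be the projective functor $k[P_z]\epsilon_\chi$. List the $B$ with $C\le B\le P_z$ by increasing length, as $C=B_1,\dots,B_r$. Put
\[I_i=\{B:B\not\ge C\}\cup\{B_1,\dots,B_i\}.\]
The subfunctors $\N_{I_i}(z,-)\epsilon_\chi$, for $0\le i\le r$, decrease from $P$ to $0$. By Proposition~\ref{pproj}(1) and Lemma~\ref{llayer}, we get an exact sequence
\[0\to P'\to P\to\Q^C\to0,\]
where $P'$ has a finite filtration by summands of finite sums of functors $\Q^B$ with $B>C$.

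If $F\in\F_I$ and $C\notin I$, then $\Hom(P,F)=0$. By induction on $n$, for all $C\notin I$ at once, we obtain $\Ext^n(\Q^C,F)=0$. Hence $\Ext^*(\Q^C,\Q_D)=0$ unless $C\le D$. By duality it also vanishes unless $D\le C$. If $D=C$, then $\Ext^*(P',\Q_C)=0$, so $\Ext^*(\Q^C,\Q_C)=\Ext^*(P,\Q_C)$ is concentrated in degree $0$. Proposition~\ref{pproj}(3) computes it.

In general, $\A$ is the filtered union of the $\A_b$ for which $C$ embeds in $E_b$ and $D$ is a quotient of $P_b$. For these, the formation of $\Q^C$ and $\Q_D$ commutes with restriction to $\A_b$, as their bases show. The bar complex shows that Tor over $k[\A]$ is the colimit of the Tor groups over the $k[\A_b]$. This gives the vanishing for $n>0$.

If $\Hom(\Q^C,\Q_D)\ne0$, the finite sets $\Iso(C|_{\A_b},D|_{\A_b})$ are nonempty for a cofinal family of $b$. So their inverse limit $\Iso(C,D)$ is nonempty. Then $C$ is bifinite, and Proposition~\ref{pproj}(3) applies.
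\end{proof}

\begin{proof}[Proof of Theorem~\ref{iext}(2)]
Let $\Q(A)\to\nabla^\bullet$ be the coresolution of Theorem~\ref{tres}. Let $\Delta_\bullet\to\Q(B)$ be the dual of the coresolution of $\Q(B^\sharp)$. The terms $\Delta_i$ are summands of finite sums of functors $\Q^C$ with $C\subset B$. By Proposition~\ref{porth}, $\Ext^{>0}(\Delta_i,\nabla^j)=0$.

An isomorphism between $A/K$ and $C\subset B$ is the same as a morphism $A\to B$ with kernel $K$ and image $C$. So the same proposition gives, equivariantly for $\Gamma=G_A\times G_B$,
\begin{equation}\label{ehom}
\Hom(\Delta_i,\nabla^j)=\bigoplus_{R,R'}(e_R\otimes e_{R'})\Bigl(\bigoplus_f\St(\Ker f)\otimes\St(\Ker f^\sharp)\Bigr).
\end{equation}
Here $R\subset A$ and $R'\subset B^\sharp$ contain the radicals. The inner sum is over the $f:A\to B$ such that $\Ker f\subset\soc R$ has length $j$ and $\Ker f^\sharp\subset\soc R'$ has length $i$.

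The integer $\ell(\Ker f)-\ell(\Coker f)$ is the same for all $f$ with semisimple kernel and cokernel. Indeed, choose $b$ on which none of the finitely many simple functors involved vanishes; the integer is then $\ell(A|_{\A_b})-\ell(B|_{\A_b})$. So \eqref{ehom} is nonzero for at most one value of $j-i$. Hence \emph{both differentials of $\Hom(\Delta_\bullet,\nabla^\bullet)$ vanish}.

Choose resolutions $N_\bullet\to N$ and $M\to M^\bullet$ by free modules of finite rank. By Theorem~\ref{tdim}, the total complexes of $(N_\bullet\otimes\Delta_\bullet)_{G_B}$ and $(M^\bullet\otimes\nabla^\bullet)^{G_A}$ resolve $\Q(B,N)$ and $\Q(A,M)$. There are no higher extensions from the terms of the first to those of the second. So the Ext groups are the cohomology of
\[\bigl(M^\bullet\otimes N_\bullet^\vee\otimes\Hom(\Delta_\bullet,\nabla^\bullet)\bigr)^\Gamma.\]
In degree $n$, this cohomology is
\[\bigoplus_{i,j}H^{n-i-j}\bigl(\Gamma;M\otimes N^\vee\otimes\Hom(\Delta_i,\nabla^j)\bigr).\]

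Let $H$ be a finite group and $e$ a central idempotent of $k[H]$ fixed by $g\mapsto g^{-1}$. For finite-dimensional modules $X,Y$, we have $H^*(H;X\otimes eY)\simeq H^*(H;eX\otimes Y)$, since both equal $\Ext^*_{k[H]}(eY^\vee,eX)$. By Shapiro's lemma we may apply this to \eqref{ehom}, with $H$ the stabilizer of $(R,R')$. This moves $e_R\otimes e_{R'}$ onto $M\otimes N^\vee$. After summing over $R$ and $R'$, the coefficients become $\bigoplus_fM\{\Ker f\}\otimes N^\vee\{\Ker f^\sharp\}$. A second application of Shapiro's lemma, to the orbits of $f$, gives the formula.
\end{proof}

\subsection{Global dimension}

\begin{lemm}\label{lwhit}
Let $k$ have characteristic zero, and let $0\to S'\to E\to S\to0$ be a nonsplit extension of simple additive functors. Let $C'$ be zero or simple, and let $j\ge1$. Put $A=E\oplus S'^{\,j-1}\oplus C'$ and $K=S'\oplus S'^{\,j-1}\subset A$. Then $k[G_A]\{K\}$ has a nonzero vector fixed by the stabilizer of $K$.
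\end{lemm}

\begin{proof}
We have $\rad A=S'\subset K$. In the summand $\St(K)\otimes e_Kk[G_A]$, we may move $e_K$ to the first factor when taking invariants, as above. So it suffices to show that $e_K\St(K)\ne0$.

Choose a complete flag $c=(\rad A=R_0\subsetneq\dots\subsetneq R_{j-1}=K)$. As a representation of the corresponding unitriangular subgroup of $\GL_j(\End S')$, the module $\St(K)$ is regular. So it contains an eigenvector $w$ for a character of the superdiagonal entries that is nontrivial on each of them.

For $i<j-1$, the group $U_{R_i}$ acts on $K$ by unitriangular matrices. Only one superdiagonal entry can be nonzero, namely the one with source $R_{i+1}/R_i$. It takes all values, since $A/R_i$ is semisimple. Thus $U_{R_i}$ acts on $w$ by a nontrivial character which is trivial on $U(R_i,R_{i+1})$. Hence $p(R_i,R_{i+1})w=w$. Finally $U_K$ fixes $w$. So $e_cw=w$, and $e_Kw=w$.
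\end{proof}

\begin{proof}[Proof of Theorem~\ref{igl}]
Ext groups in $\F_d$ agree with those in $\F$ \cite[Cor.~11.4]{DG}. By Theorem~\ref{tstr}, each object of $\F_d$ has a finite filtration with subquotients of the form $\bigoplus_{\ell(A)=j}\Q(A,M_A)$, where $j\le d$. These sums are also products, because $\Q(A)(x)\ne0$ forces $A\in\Lambda_x$. Each $M_A$ is a summand of a sum, and of a product, of copies of $k[G_A]$. So the global dimension is the largest $n$ such that $\Ext^n(\Q(B),\Q(A))\ne0$ for some $A,B$ of length at most $d$. This is the largest $|f|$ for which the corresponding summand in Theorem~\ref{iext}(2) is nonzero.

\emph{Upper bounds.} Let $f$ contribute, and let $C$ be its image. Then $\Ker f$ and $\Coker f$ have length at most $d-\ell(C)$. If $\Ker f\ne0$, then $e_R\ne0$ for some $R\ne0$, so $A$ is not semisimple. In that case $C\ne0$, and if $C$ is simple then $\Ext^1(C,S')\ne0$ for some simple $S'$. The dual statements hold if $\Coker f\ne0$.

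This gives $|f|\le2d-2$ in all cases. In case (2), all functors of finite length are semisimple, so $|f|=0$. In case (3), we get $|f|\le d-1$ if $\ell(C)\le1$, and $|f|\le2d-4$ otherwise.

\emph{Lower bounds.} We may assume that $d\ge2$. Suppose that each of $A\to C$ and $B^\sharp\to C^\sharp$ is either an isomorphism or a quotient by $K$ as in Lemma~\ref{lwhit}. Then the composite $f:A\to C\to B$ contributes, since $G_f$ fixes the tensor product of the two invariant vectors.

In case (1), take $C=S$ and $j=d-1$ on both sides. In case (3), choose $S,S'$ with $\Ext^1(S,S')\ne0$. Taking $B=C=S$ and $j=d-1$ gives $d-1$. For $d\ge3$, taking $C=S\oplus S'$ and $j=d-2$ on both sides gives $2d-4$.
\end{proof}

\section{Infinite groups of morphisms}\label{sinf}

\begin{hyp}
From now on we assume only that $\A(x,y)\otimes_{\mathbb Z}k=0$ for all $x,y$.
\end{hyp}

By \cite[Prop.~2.13]{DTV}, this means that $\F$ has no nonconstant polynomial functor. If $k$ has characteristic zero, the groups $\A(x,y)$ are torsion. If $k$ has characteristic $l>0$, each $l\cdot\mathrm{id}_x$ is invertible. The definitions of $\Q_A$ and $\Q_{A,M}$ still make sense, and the values of $\Q_A$ are still free over $k[G_A]$.

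\subsection{Ideals of $k[P_x]$}
An \emph{ideal} of $k[B]$ is a subfunctor whose values are ideals of the group algebras $k[B(a)]$. Let $P=P_x$. For $K\subset P$, put $\fa_K=\Ker(k[P]\to k[P/K])$.

The set $\Sub(P)$ of additive subfunctors of $P$ is closed in $\prod_a\{0,1\}^{P(a)}$, where $a$ runs over a skeleton. It is therefore compact. For fixed $w\in k[P(a)]$, the condition $w\in\fa_K(a)$ is open and closed in $K$. So each ideal $\fa$ defines a closed set $V(\fa)=\{K:\fa\subset\fa_K\}$.

\begin{lemm}\label{lnull}
\begin{enumerate}
\item Every ideal $\fa$ of $k[P]$ equals $\bigcap_{K\in V(\fa)}\fa_K$.
\item For $\Z\subset\Sub(P)$, the set $V(\bigcap_{K\in\Z}\fa_K)$ consists of the subfunctors that contain a member of the closure of $\Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\mathfrak p\supset\fa(a)$ be a prime ideal of $k[P(a)]$. Let $\chi$ be the resulting character of $P(a)$, with values in the residue field of $\mathfrak p$. Define an additive subfunctor by
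\[K(b)=\{u\in P(b):\chi(f_*u)=1\text{ for all }f:b\to a\}.\]
Then $\fa_K(a)\subset\mathfrak p$. If $\sum c_u[u]\in\fa(b)$, then $\sum c_u\chi(f_*u)=0$ for all $f$. Distinct classes $u$ modulo $K(b)$ give distinct characters $f\mapsto\chi(f_*u)$ of $\A(b,a)$. By linear independence of characters, $\fa\subset\fa_K$.

So the intersection in (1), evaluated at $a$, lies in the radical of $\fa(a)$. In characteristic zero, $k[P(a)]$ is a union of finite products of fields, and all its ideals are radical. In characteristic $l$, the intersection is spanned by elements $w$ with coefficients in $\mathbb F_l$, because each $\fa_K$ is defined over $\mathbb F_l$. For large $n$ we have $(l^n\mathrm{id}_a)_*w=w^{l^n}\in\fa(a)$. As $l^n\mathrm{id}_a$ is invertible, $w\in\fa(a)$.

(2) Replacing $\Z$ by its closure does not change the intersection, so assume that $\Z$ is closed. Suppose that $L$ contains no member of $\Z$. By compactness, there are finitely many $u_i\in P(a_i)\setminus L(a_i)$ such that each $K\in\Z$ contains one of them. The element $\bigotimes_i([u_i]-[0])$ of $k[P(\bigoplus a_i)]$ lies in each $\fa_K$ but not in $\fa_L$. The converse is clear.
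\end{proof}

\subsection{The subcategories $\D_d$}
Write $\tau_yF=F(y\oplus-)$. For $v\in F(x)$, let $\Ann(v)$ be the kernel of
\[k[P_x]\to\tau_xF,\qquad[f]\mapsto F\tbinom1f(v).\]
This map is equivariant for the action of $\A(x,a)$ on $F(x\oplus a)$ by unipotent matrices, so $\Ann(v)$ is an ideal. The subfunctor generated by $v$ is a quotient of $k[P_x]/\Ann(v)$.

\begin{defi}
For $d\ge-1$, let $\D_d$ consist of the functors $F$ such that no $\tau_yF$ has a subquotient $k[B]$ with $B$ finitely generated and $\ell(B)>d$.
\end{defi}

Equivalently, for every $v\in(\tau_yF)(x)$, all members of $V(\Ann v)$ have colength at most $d$. Indeed, if $K\in V(\Ann v)$, then $k[P_x/K]$ is a subquotient of $\tau_x\tau_yF$. Conversely, if $k[P_x/K]$ is a subquotient of $\tau_yF$, a lift $v$ of its generator satisfies $K\in V(\Ann v)$. In particular $\D_{-1}=0$, by Lemma~\ref{lnull}(1).

\begin{lemm}\label{lD}
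\begin{enumerate}
\item If $B$ is finitely generated and a nonzero ideal of $k[B]$ lies in $\D_d$, then $\ell(B)\le d$.
\item The subcategory $\D_d$ is localizing and stable under the $\tau_y$.
\item Let $\fa\subset\fb$ be ideals of $k[P]$. If all members of $V(\fa)\setminus V(\fb)$ have colength at most $d$, then $\fb/\fa\in\D_d$. In particular, $k[A]\in\D_d$ if $\ell(A)\le d$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $\fb$ is an ideal and $0\ne w\in\fb(y)$, then $w\otimes k[B]\subset\tau_y\fb$.

(2) Stability under subquotients and the $\tau_y$ is clear. For extensions, it suffices to consider an exact sequence $0\to F'\to k[B]\to F''\to0$, with $B=P_x/K$ and $F',F''\in\D_d$, and to show that $\ell(B)\le d$. Let $v\in F''(x)$ be the image of the generator, and put $\fb=\Ann(v)/\fa_K$. Then $\fb$ embeds in $\tau_xF'$, and $k[B]/\fb$ embeds in $\tau_xF''$. Whether or not $\fb$ is zero, we get $\ell(B)\le d$. Stability under sums follows, as $k[B]$ is finitely generated.

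(3) Let $v=\sum c_i[u_i']\otimes[u_i]\in\fb(y\oplus z)$, and regard each $u_i$ as a morphism $P_z\to P$. The set $\Z=\{K\in V(\fa):v\notin\fa_K\}$ is closed, and its members have colength at most $d$. The same is then true of $\Z'=\bigcup_i\{u_i^{-1}(K):K\in\Z\}\subset\Sub(P_z)$.

The ideal $\bigcap_{L\in\Z'}\fa_L$ annihilates the image of $v$ in $\tau_yk[P/K]$ for every $K\in V(\fa)$. By Lemma~\ref{lnull}(1), it annihilates the class $\bar v$ of $v$ in $\tau_y(\fb/\fa)$. By Lemma~\ref{lnull}(2), each member of $V(\Ann\bar v)$ contains a member of $\Z'$, so has colength at most $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{iinf}}
Let $\pi:\D_d\to\D_d/\D_{d-1}$ be the quotient functor. The functor $\Phi=\Phi_d$ is exact and preserves sums. It is faithful, because $\Ann(m\otimes[\xi])=\fa_{\Ker\xi}$ for $m\ne0$ and $\xi$ epi. Also $\pi k[A]\simeq\pi\Q_A=\Phi(k[G_A])$ when $\ell(A)=d$.

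\begin{prop}\label{psub}
Every subobject of $\Phi(M)$ is $\Phi(M')$ for some $M'\subset M$. Hence $\Phi$ is full, and its essential image is stable under subquotients and sums.
\end{prop}

\begin{proof}
Divide by the largest $\Phi(M')$ contained in the subobject. We are reduced to showing that, for any nonzero $F\subset\bigoplus\Q_{A,M_A}$, the object $\pi F$ contains a nonzero $\Phi(M')$.

Write a nonzero $v\in F(x)$ as $\sum_{i=1}^nm_i\otimes[\xi_i]$, where $m_i\ne0$ and the epimorphisms $\xi_i:P_x\to A_i$ have distinct kernels $K_i$. These kernels all have colength $d$. By Lemma~\ref{lnull}(2), the ideal $\fb=\bigcap_{i\ge2}\fa_{K_i}$ has a nonzero image $\bar\fb$ in $k[A_1]$. By Lemma~\ref{lD}(3), $k[A_1]/\bar\fb\in\D_{d-1}$.

The subfunctor $\fb\cdot v$ of $F$ is the image of $\bar\fb$ under $[\xi]\mapsto m_1\otimes[\xi]$. So $\pi F$ contains the image of $\pi k[A_1]$, which is $\Phi(k[G_{A_1}]m_1)$. This proves the first assertion. Fullness follows by applying it to the graph of a morphism.
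\end{proof}

For a closed set $\Z$ of subfunctors of colength at most $d$, let $\Z^d$ be the set of its members of colength exactly $d$.

\begin{proof}[Sufficiency of $(\mathrm D_d)$]
Every object of $\D_d$ is a quotient of a sum of functors $k[P]/\fa$ such that the members of $\Z=V(\fa)$ have colength at most $d$. It suffices to treat one such functor. Put
\[\fb=\bigcap_{L\in\Z^d}\fa_L,\qquad\fb_K=\bigcap_{L\in\Z^d\setminus\{K\}}\fa_L,\qquad\fc=\fb+\sum_{K\in\Z^d}\fb_K.\]
Each $K\in\Z^d$ is isolated in $\Z^d$ and minimal in $\Z$. So $\fb_K\not\subset\fa_K$, by Lemma~\ref{lnull}(2). By Lemma~\ref{lD}(3), both $\fb/\fa$ and $k[P]/\fc$ lie in $\D_{d-1}$. Finally, $\fc/\fb$ is a quotient of $\bigoplus_K\fb_K/\fb$, which embeds in $\bigoplus_Kk[P/K]$. By Proposition~\ref{psub}, $\pi(k[P]/\fa)$ lies in the essential image of $\Phi$.
\end{proof}

\begin{proof}[Necessity of $(\mathrm D_d)$]
Let $\Z\subset\Sub(P)$ be as above, with $P=P_x$, and suppose that $K$ is not isolated in $\Z^d$. The functor $X=k[P]/\bigcap_{L\in\Z}\fa_L$ lies in $\D_d$, by Lemmas~\ref{lnull}(2) and~\ref{lD}(3). We show that the epimorphism $\pi X\to\pi k[P/K]$ does not split. Its target is the image under $\Phi$ of a projective object, so $\Phi$ cannot then be an equivalence.

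Let $Y$ be the kernel of $X\to k[P/K]$. A splitting would give $F\subset X$ such that $F\cap Y$ and $X/(F+Y)$ lie in $\D_{d-1}$. The annihilator of $[\mathrm{id}_x]$ in $X/(F+Y)$ is then not contained in $\fa_K$. So there is $\alpha\in k[P(a)]\setminus\fa_K(a)$ such that, in $X(x\oplus a)$,
\[[\mathrm{id}_x]\otimes\alpha=w+w',\]
with $w\in F(x\oplus a)$ and $w'$ coming from $\fa_K(x\oplus a)$. Choose $L\ne K$ in $\Z^d$, so close to $K$ that $\alpha\notin\fa_L$ and that $w'$ vanishes in $k[P/L]$.

Let $p:x\oplus a\to x$ be the projection, and consider
\[k[P]\to\tau_{x\oplus a}F,\qquad[f]\mapsto F\tbinom1{fp}(w).\]
Modulo $\fa_K$, and also modulo $\fa_L$, this map is $\beta\mapsto[\mathrm{id}_x]\otimes\alpha\otimes\beta$. The first fact shows that it sends $\fa_K$ into $\tau_{x\oplus a}(F\cap Y)$. The second then shows that the image of $\fa_K$ in $k[P/L]$ is a subquotient of $\tau_{x\oplus a}(F\cap Y)$, so lies in $\D_{d-1}$. This image is a nonzero ideal, as $K\not\subset L$. This contradicts Lemma~\ref{lD}(1).
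\end{proof}

\subsection{Examples}

\begin{prop}
Suppose that the groups $\A(x,y)$ are finite, or that the simple objects of $\rep(\A)$ are finitely presented. Then $(\mathrm D_d)$ holds for all $d$. If moreover the groups $\A(x,y)$ are torsion, then $\D_d$ is the category $\F_d$ of \cite[Def.~8.1]{DG}.
\end{prop}

\begin{proof}
Let $K,L\subset P$ have colength $d$. In the first case, choose $b$ on which no composition factor of $P/K$ vanishes. The condition $L(b)=K(b)$ is open. It implies that $(P/L)(b)$ has length $d$ over $\End b$, so that no composition factor of $P/L$ vanishes on $b$. Since $(K+L)/K$ and $(K+L)/L$ vanish on $b$, we get $L=K$. In the second case $K$ is finitely generated. So the condition $L\supset K$ is open, and it forces $L=K$.

By Theorem~\ref{iinf} and induction, $\D_d$ is the smallest localizing subcategory containing the $k[A]$ with $\ell(A)\le d$. In the torsion case, coinvariants under $\A(x,y)$ are exact, and hence so are the parabolic difference functors of \cite{DG}. Thus $\F_d$ is localizing. It is stable under the $\tau_y$, and it contains $k[A]$ exactly when $\ell(A)\le d$ \cite[Prop.~8.3 and 8.4]{DG}. Both inclusions follow.
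\end{proof}

\begin{exem}
Let $\mathbb K$ be any field whose characteristic differs from that of $k$. For $\A=\mathbf P(\mathbb K)$ we obtain $\D_d/\D_{d-1}\simeq k[\GL_d(\mathbb K)]\Md$.
\end{exem}

\begin{exem}
Let $2$ be invertible in $k$, and let $\A=\mathbf P(\mathcal O)$, where $\mathcal O$ is the ring of eventually constant sequences in $\mathbb F_2$. The maximal ideals form a convergent sequence $\mathfrak m_n\to\mathfrak m_\infty$ together with its limit. So $(\mathrm D_1)$ fails.

The functor $X$ of the proof of necessity is an extension of $k[\mathcal O/\mathfrak m_\infty]$ by a subfunctor of $\bigoplus_nk[\mathcal O/\mathfrak m_n]$, so it lies in $\F_1$. Hence $\F_1/\F_0$ is not semisimple, although all simple $\mathcal O$-modules have trivial automorphism group. Thus Theorem~\ref{iDG} becomes false if the finiteness hypothesis is simply omitted.
\end{exem}

\appendix

\section{Reminders}

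\paragraph*{Quotient categories}
We follow \cite[Ch.~III]{Gab}. A thick subcategory of $\F$ is \emph{localizing} if it is stable under sums, and \emph{bilocalizing} if it is also stable under products.

An exact functor $W:\mathcal E\to\mathcal E'$ between abelian categories that has a fully faithful left adjoint induces an equivalence $\mathcal E/\Ker W\simeq\mathcal E'$. The left adjoint is the \emph{cosection} functor, and the right adjoint, if it exists, is the \emph{section} functor. The essential image of the latter consists of the \emph{closed} objects: those $X$ with $\Hom(T,X)=\Ext^1(T,X)=0$ for all $T\in\Ker W$.

The \emph{intermediate extension} is the image of the canonical map from the cosection to the section. It gives a bijection from the simple objects of $\mathcal E'$ to the simple objects of $\mathcal E$ outside $\Ker W$ \cite[\S4]{Ku2}.

\paragraph*{Steinberg modules}
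Let $K$ be a semisimple object of finite length with finite endomorphism ring. Its subobjects form a finite geometric lattice. We write $\St(K)$ for the dual of the top component of the Orlik--Solomon algebra of this lattice over $k$; in particular $\St(0)=k$. The dual of the Orlik--Solomon differential has canonical components $\St(K)\to\St(K')$, for $K\subset K'$ of colength one. For $Y\ne0$ the resulting complex
\begin{equation}\label{eSt}
0\to\St(0)\to\bigoplus_{K\subset Y,\ \ell(K)=1}\St(K)\to\dots\to\St(Y)\to0
\end{equation}
is exact \cite[\S2]{OS}. For $K=S^j$, the module $\St(K)$ is the top reduced cohomology of the Tits building of $\GL_j(\End S)$. Its restriction to the unitriangular subgroup is the regular representation \cite{Sol}.

\begin{thebibliography}{99}

\bibitem{CPS1} E.~Cline, B.~Parshall and L.~Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. \textbf{391} (1988), 85--99.

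\bibitem{CPS2} E.~Cline, B.~Parshall and L.~Scott, \emph{Abstract Kazhdan--Lusztig theories}, T\^ohoku Math. J. \textbf{45} (1993), 511--534.

\bibitem{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{Functor morphing and representations of automorphism groups of modules}, Represent. Theory \textbf{29} (2025), 789--837.

\bibitem{DG} A.~Djament and T.~Gaujal, \emph{Repr\'esentations g\'en\'eriques des groupes lin\'eaires finis en in\'egale caract\'eristique}, arXiv:2305.02581. Statement numbers, and Remark~\ref{rcorr}, refer to the version of May 2023.

\bibitem{DTV} A.~Djament, A.~Touz\'e and C.~Vespa, \emph{D\'ecompositions \`a la Steinberg sur une cat\'egorie additive}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023); arXiv:1904.09190.

\bibitem{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{GH} S.~Gurevich and R.~Howe, \emph{Harmonic analysis on $\GL_n$ over finite fields}, Pure Appl. Math. Q. \textbf{17} (2021).

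\bibitem{Kov} L.~G.~Kov\'acs, \emph{Semigroup algebras of the full matrix semigroup over a finite field}, Proc. Amer. Math. Soc. \textbf{116} (1992), 911--919.

\bibitem{Ku2} N.~J.~Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra II}, $K$-Theory \textbf{8} (1994), 395--428.

\bibitem{Ku} N.~J.~Kuhn, \emph{Generic representation theory of finite fields in nondescribing characteristic}, Adv. Math. \textbf{272} (2015), 598--610.

\bibitem{Meir} E.~Meir, \emph{The image of functor morphing}, arXiv:2603.26368.

\bibitem{OS} P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{Sol} L.~Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in Theory of Finite Groups, Benjamin, 1969, 213--221.

\bibitem{Zel} A.~V.~Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.

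\end{thebibliography}

\end{document}
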